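\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Rder}{R^\bullet}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Nm}{Nm}
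\DeclareMathOperator{\gl}{gl}

\title[Prym Hodge bundles via the regular representation]
{The comparison formula for Prym Hodge bundles\\ via the regular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Len, Molcho and Nabijou compute tautological projections of Prym classes by means of a formula for the Chern character of the Prym Hodge bundle. We give a short proof of this formula, for all degrees and monodromy data. No Riemann--Roch or fixed point theorem is applied to a family of curves. Instead we use that the regular representation of $S_d$ annihilates the relevant K-theory class, while being a unit away from the markings and nodes. We then replace their recursion for Prym Hodge integrals by a sum over stable graphs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Background}
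A degree-$d$ cover of curves $f\colon C\to B$ has a Prym variety. As the cover varies, these sweep out a \textbf{Prym class} in the moduli space of abelian varieties. Len, Molcho and Nabijou \cite{LMN} give an algorithm for the tautological projection of this class, which they use to compute degrees of Prym maps and to compare the Prym and Jacobian classes.

The task is to integrate Chern classes of the Prym Hodge bundle $\Et$ over the space of admissible covers with monodromy data $\Theta$. This is done using the target map
\[ t\colon \Mbar^\Theta_{g,n}(\Bcal S_d)\to\Mbar_{g,n}. \]
The central result, \cite[Theorem~D]{LMN}, compares $\Et$ with the pullback of the usual Hodge bundle $\EE$. We give a simpler proof of it.

\subsection{Comparison formula}

\subsubsection{Statement}
To a partition $m\vdash d$ attach the odd power series
\begin{equation}\label{eqn: A}
A_m(z):=\sum_{k\geqslant1}\frac{B_{2k}}{(2k)!}\bigg(\sum_{a\in m}\frac{a^{2k}-1}{a^{2k-1}}\bigg)z^{2k-1},
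\end{equation}
where $a$ runs over the parts of $m$, with multiplicity, and the $B_{2k}$ are the Bernoulli numbers.

\begin{introthm}[Theorem~\ref{thm: comparison}; originally {\cite[Theorem~D]{LMN}}]\label{thm: A}
For every global type $\Theta$, the Chow ring of $\Mbar^\Theta_{g,n}(\Bcal S_d)$ contains the relation
\begin{align*}
\ch^\vee(\Et)={}&(d-1)\,t^\star\ch^\vee(\EE)+b_0(C)-d+\frac12\sum_{i=1}^n(d-l_i)\\
&-\sum_{i=1}^nA_{m_i}(\psi_i)+j_\star\left(\lcm(m_e)\,\frac{A_{m_e}(\psi)+A_{m_e}(\psi')}{\psi+\psi'}\right).
\end{align*}
\end{introthm}

Here $b_0(C)$ counts the connected components of $C$, and $m_i$ is the ramification profile over the $i$th marking, of length $l_i$. The map $j$ is the normalisation of the boundary divisor, $m_e$ is the profile over the node, and all psi classes are those of the base curve $B$. Expanding the last fraction gives the alternating sums of \cite{LMN}; see Section~\ref{sec: boundary} for the dictionary.

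\subsubsection{Proof strategy}
Let $P\to B$ be the universal $S_d$-cover and $V=\CC^d$ the permutation representation. We must compute the invariant part of the pushforward from $P$ of
\[ \theta:=[V]-d. \]
The regular representation $\rho$ satisfies $\rho\theta=0$, and $\rho$ is a unit in equivariant K-theory wherever the action is free. So $\theta$ comes from a class on the markings and nodes, and restricting to them determines this class. One geometric series then evaluates both kinds of contribution.

The proof in \cite{LMN} applies Grothendieck--Riemann--Roch to the two universal curves, whose total spaces are singular in general. It needs the Todd class of the residue sheaf, a tropical argument for its invariance under subdivision, and separate comparisons of residue and dualising sheaves. None of these steps occurs here, and we do not use Mumford's formula. Riemann--Roch enters only for the divisor $j$.

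The idea that equivariant K-theory confines such a calculation to the markings and nodes is due to Jarvis and Kimura \cite{JK}. They use a Lefschetz--Riemann--Roch theorem for stacks, which we replace by the few lines of Proposition~\ref{prop: localise}. Remark~\ref{rmk: earlier} discusses this and other earlier work.

\subsubsection{Algorithm}
Exponentiating Theorem~\ref{thm: A} gives a sum over stable graphs for all Prym Hodge integrals (Theorem~\ref{thm: graph sum}). This computes the same tautological projections as \cite[Algorithm~A]{LMN}, without orbifold fundamental groups or a splitting formalism for covers. We do not revisit the computer calculations of \cite{LMN}.

\subsection{Outline of the paper}
\begin{itemize}
\item \textbf{Section~\ref{sec: covers}.} We recall the local structure of admissible covers, and replace the moduli stack by a variety.
\item \textbf{Section~\ref{sec: comparison}.} We prove the comparison formula.
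\item \textbf{Section~\ref{sec: algorithm}.} We derive the graph sum and test it on triple covers.
\end{itemize}

\subsection*{Conventions and notation}
The ground field is $\CC$. Chow groups and Grothendieck groups have rational coefficients. Varieties may be disconnected. We put $\ch^\vee(E):=\ch(E^\vee)$, and omit $t^\star$ in front of psi classes.

\section{Covers}\label{sec: covers}

\noindent The material in this section is standard. For admissible covers we refer to \cite[Sections~3 and~4]{ACV} and \cite[Section~5]{BR}.

\subsection{Setup}
Fix $d\geqslant1$ and $g,n$ with $2g-2+n>0$, and put $G:=S_d$. The stack $\Mbar_{g,n}(\Bcal G)$ parametrises admissible $G$-covers
\[ \pi\colon P\to B=P/G \]
of stable curves $(B,b_1,\ldots,b_n)$, with $P$ possibly disconnected. It is a smooth proper Deligne--Mumford stack with projective coarse space, and covers of smooth curves are dense in it.

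The \textbf{global type} of a cover of a smooth curve records the monodromy group and the conjugacy classes in that group of loops around the $b_i$, up to simultaneous conjugation in $G$. The closure of the locus of type $\Theta$ is a union of connected components, denoted
\[ \M:=\Mbar^\Theta_{g,n}(\Bcal S_d). \]
The associated degree-$d$ cover is $f\colon C=(P\times\{1,\ldots,d\})/G\to B$, so that
\begin{equation}\label{eqn: fO}
f_\star\OO_C=(\pi_\star\OO_P\otimes V)^G.
\end{equation}
Write $p,p_C,p_B$ for the projections of $P,C,B$ to $\M$.

\subsection{Local structure}\label{sec: local}
The action of $G$ is free except over the markings and nodes. There the stabiliser $H$ of a point is cyclic, say of order $r$, and $\pi$ has the \'etale local form
\begin{equation}\label{eqn: local}
\begin{aligned}
\text{marking:}&\qquad u=x^r,\\
\text{node:}&\qquad \{xy=s\}\to\{uv=s^r\},\qquad (u,v)=(x^r,y^r).
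\end{aligned}
\end{equation}
An element $\zeta\in H\cong\mu_r$ multiplies $x$ by $\zeta$ and $y$ by $\zeta^{-1}$. The \textbf{ramification profile} $m$ is the cycle type of a generator of $H$, so $r=\lcm(m)$.

The functions $s$, one for each node of $B$, are part of a local coordinate system on $\M$. In particular the total space $P$ is smooth. Locally, $t$ is given by $s\mapsto s^r$ on these coordinates and by the identity on the others.

\subsection{Boundary divisors}\label{sec: boundary}
Let $\Delta\subseteq B$ be the reduced locus of nodes, locally $\{u=v=s=0\}$. The projection
\[ j\colon\Delta\to\M \]
is finite and unramified, and locally identifies $\Delta$ with $\{s=0\}$. It is thus the normalisation of the boundary divisor. The profile $m_e$ over the node is locally constant on $\Delta$. The cotangent classes $\psi,\psi'$ of the two branches of $B$ live on the double cover ordering the branches, and symmetric expressions in them descend to $\Delta$.

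In \cite{LMN}, the boundary is divided into pieces indexed by one-edge graphs $(\Gamma,\Theta_{V(\Gamma)})$. These correspond to clopen pieces of $\Delta$. Our $j_\star$ is the sum of their $(j_{(\Gamma,\Theta_{V(\Gamma)})})_\star$, and $\psi,\psi'$ are their pulled-back half-edge classes.

\subsection{Three Hodge bundles}
Put $\EE_C:=p_{C\star}\omega_{p_C}$ and $\EE_B:=p_{B\star}\omega_{p_B}=t^\star\EE$. The Prym variety is the identity component of the kernel of $\Nm\colon\Jac(C)\to\Jac(B)$, and the \textbf{Prym Hodge bundle} $\Et$ is the dual of its Lie algebra. As $\Nm\circ f^\star=d$, the differential of $\Nm$ is surjective. Hence in K-theory
\begin{equation}\label{eqn: three}
\Et=\EE_C-\EE_B.
\end{equation}

\subsection{Reduction to a variety}
We use the approximation trick of Totaro and Edidin--Graham \cite{Totaro,EG}.

\begin{lemma}\label{lem: variety}
There is a smooth morphism $S\to\M$ from a smooth quasi-projective variety such that $CH^\star(\M)\to CH^\star(S)$ is injective.
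\end{lemma}

\begin{proof}
Marked by the points over the $b_i$, the fibres of $p$ are disjoint unions of stable curves. So the cube of the logarithmic dualising sheaf is relatively very ample, with no higher cohomology. Its pushforward is a vector bundle $W$ on $\M$, and the automorphism group of each point acts faithfully on the fibre of $W$.

Let $S\subseteq W^{\oplus N}$ be the open substack of $N$-tuples which span the fibre. It has trivial stabilisers, so it is an open subspace of the coarse space of $W^{\oplus N}$. That space is affine over the projective coarse space of $\M$, so $S$ is quasi-projective. For large $N$ the complement of $S$ has codimension greater than $\dim\M$, and then $CH^k(\M)=CH^k(W^{\oplus N})=CH^k(S)$ for $k\leqslant\dim\M$.
\end{proof}

\section{Comparison formula}\label{sec: comparison}

\subsection{Statement of the comparison}
Recall the series $A_m$ from \eqref{eqn: A}.

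\begin{theorem}[Theorem~\ref{thm: A}]\label{thm: comparison}
In $CH^\star(\M)$ we have
\begin{align*}
\ch^\vee(\Et)={}&(d-1)\,t^\star\ch^\vee(\EE)+b_0(C)-d+\frac12\sum_{i=1}^n(d-l_i)\\
&-\sum_{i=1}^nA_{m_i}(\psi_i)+j_\star\left(\lcm(m_e)\,\frac{A_{m_e}(\psi)+A_{m_e}(\psi')}{\psi+\psi'}\right).
\end{align*}
\end{theorem}

Every term commutes with smooth pullback, so it is enough to prove this on the variety $S$ of Lemma~\ref{lem: variety}. For the rest of this section $P,C,B,\Delta$ are the families over $S$. They are quasi-projective, the local forms \eqref{eqn: local} persist, and $P$ and $\Delta$ are smooth.

\subsection{K-theory setup}
Let a finite group $G$ act on a smooth quasi-projective variety $X$. Write $K_G(X)$ for the Grothendieck ring of equivariant vector bundles, which is also the Grothendieck group of equivariant coherent sheaves. We use four textbook facts; see \cite[Chapter~5]{CG} for the first three and \cite[Theorem~15.2]{Fulton} for the last.
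\begin{itemize}
\item[(K1)] If the action is free then $K_G(X)=K(X/G)$, and classes of rank zero in this ring are nilpotent.
\item[(K2)] For a smooth invariant closed subvariety $\iota\colon Z\hookrightarrow X$, the following is exact:
\[ K_G(Z)\xrightarrow{\iota_\star}K_G(X)\to K_G(X\setminus Z)\to0. \]
\item[(K3)] In this situation $\iota^\star\iota_\star$ is multiplication by $\Lambda:=\sum_k(-1)^k[\wedge^kN^\vee_{Z|X}]$.
\item[(K4)] If $j\colon D\to X$ is finite and unramified, with $D$ smooth of codimension one and with conormal bundle of first Chern class $\varepsilon$, then for $\beta\in K(D)$,
\[ \ch(j_\star\beta)=j_\star\Big(\ch(\beta)\,\frac{e^\varepsilon-1}{\varepsilon}\Big). \]
\end{itemize}

The character of the regular representation $\rho:=[\CC[G]]$ vanishes away from the identity. So every representation $U$ satisfies
\begin{equation}\label{eqn: kill}
\rho\cdot([U]-\dim U)=0.
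\end{equation}

\begin{lemma}\label{lem: free}
If $G$ acts freely on $X$ then $\rho$ is a unit in $K_G(X)$, and $[U]=\dim U$ in $K_G(X)$ for every representation $U$.
\end{lemma}

\begin{proof}
By (K1), $\rho-|G|$ is nilpotent. Now divide \eqref{eqn: kill} by $\rho$.
\end{proof}

Return to $G=S_d$, put $\theta:=[V]-d\in K_G(P)$, and define
\[ \delta:=(\Rder p_\star\theta)^G\in K(S). \]
By \eqref{eqn: fO} we have $\delta=\Rder p_{C\star}\OO_C-d\,\Rder p_{B\star}\OO_B$. The Stein factorisation of $p_C$ is finite \'etale over $S$, so $p_{C\star}\OO_C$ is associated to a principal $S_{b_0(C)}$-bundle via the permutation representation. By Lemma~\ref{lem: free} its class is $b_0(C)$. Serre duality and \eqref{eqn: three} now give
\begin{equation}\label{eqn: goal}
\Et^\vee=(d-1)\,\EE_B^\vee+b_0(C)-d-\delta.
\end{equation}
It remains to compute $\ch(\delta)$.

\subsection{Reduction to the markings and nodes}
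Let $Y:=b_1\sqcup\cdots\sqcup b_n\sqcup\Delta\subseteq B$, and let $\iota\colon Z\hookrightarrow P$ be its reduced preimage. Locally $Z$ is $\{x=0\}$ or $\{x=y=0\}$. So $Z$ is smooth, and $Z\to Y=Z/G$ is finite \'etale.

\begin{proposition}\label{prop: localise}
There is a class $\gamma\in K_G(Z)$ such that
\[ \iota_\star\gamma=\theta,\qquad \rho\gamma=0,\qquad \Lambda\gamma=\theta|_Z. \]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: free}, $\rho$ is a unit on $P\setminus Z$. By (K2) we may therefore write
\[ 1=\rho\alpha+\iota_\star\beta \]
with $\alpha\in K_G(P)$ and $\beta\in K_G(Z)$. Set $\gamma:=\theta\beta$. Since $\rho\theta=0$ we have $\rho\gamma=0$, and multiplying the displayed identity by $\theta$ gives $\theta=\iota_\star\gamma$. Restricting to $Z$ and using (K3) gives the last equation.
\end{proof}

Put $\bar\gamma:=(\pi_\star\gamma)^G\in K(Y)$. Each $b_i$ is a section of $p_B$, so the first equation gives
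\begin{equation}\label{eqn: delta}
\delta=\sum_{i=1}^n\bar\gamma|_{b_i}+j_\star(\bar\gamma|_\Delta).
\end{equation}
The other two equations will determine $\ch(\bar\gamma)$.

\subsection{Local contributions}
Consider a stabiliser $H\cong\mu_r$ with profile $m$. An element $\zeta\in\mu_r$ fixes the points of an orbit of size $a$ exactly when $\zeta\in\mu_{r/a}$. So the character of $\theta$ on $H$ is
\begin{equation}\label{eqn: character}
\theta(\zeta)=\sum_{a\in m}a\,\big(\mathbf 1_{\mu_{r/a}}(\zeta)-1\big).
\end{equation}
Define power series
\[
F_m(z):=\frac1r\sum_{1\neq\zeta\in\mu_r}\frac{\theta(\zeta)}{1-\zeta e^{z/r}},\qquad
Q_m(z,z'):=\frac1r\sum_{1\neq\zeta\in\mu_r}\frac{\theta(\zeta)}{(1-\zeta e^{z/r})(1-\zeta^{-1}e^{z'/r})}.
\]

\begin{proposition}\label{prop: local}
We have $\ch(\bar\gamma|_{b_i})=F_{m_i}(\psi_i)$ and $\ch(\bar\gamma|_\Delta)=Q_{m_e}(\psi,\psi')$.
\end{proposition}

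\begin{proof}
Let $T$ be a connected component of $Z$ or, over the nodes, of the double cover of $Z$ ordering the branches. Pullback along a finite \'etale surjection is injective on Chow groups, so we may check the formulae on each such $T$.

The stabiliser $H\cong\mu_r$ is constant along $T$. An equivariant bundle $E$ on $Z$ thus splits on $T$ into eigenbundles $E_\chi$, indexed by the characters of $H$. For $\zeta\in H$ the rule
\[ \ch_\zeta(E):=\sum_\chi\chi(\zeta)\ch(E_\chi) \]
defines a ring homomorphism $K_G(Z)\to CH^\star(T)\otimes\CC$, which sends a representation to its character at $\zeta$. The fibres of $Z\to Y$ are $G$-orbits, so $(\pi_\star E)^G$ pulls back to $E^H$. Hence on $T$,
\begin{equation}\label{eqn: average}
\ch(\bar\gamma)=\frac1r\sum_{\zeta\in\mu_r}\ch_\zeta(\gamma).
\end{equation}

Applying $\ch_\zeta$ with $\zeta=1$ to $\rho\gamma=0$ shows that the term $\zeta=1$ vanishes. For the other terms we use $\ch_\zeta(\Lambda)\ch_\zeta(\gamma)=\theta(\zeta)$. By \eqref{eqn: local}, the conormal bundle of $Z$ is the line spanned by $x$, or the sum of the lines spanned by $x$ and $y$. The $r$th powers of these lines are the cotangent lines of $B$. So $\ch_\zeta(\Lambda)$ is
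\[ 1-\zeta e^{\psi_i/r}\qquad\text{or}\qquad(1-\zeta e^{\psi/r})(1-\zeta^{-1}e^{\psi'/r}). \]
For $\zeta\neq1$ this has nonzero constant term, so we can divide by it. Substituting in \eqref{eqn: average} finishes the proof.
\end{proof}

\begin{lemma}\label{lem: series}
If $m\vdash d$ has length $l$ and $r=\lcm(m)$, then
\[ F_m(z)=A_m(z)-\frac{d-l}{2},\qquad \big(1-e^{(z+z')/r}\big)\,Q_m(z,z')=A_m(z)+A_m(z'). \]
\end{lemma}

\begin{proof}
Work with Laurent series. Since $\theta(1)=0$, we may include $\zeta=1$ in the sum defining $F_m$. Then \eqref{eqn: character} and the identity $\sum_{\zeta\in\mu_k}(1-\zeta w)^{-1}=k(1-w^k)^{-1}$ give
\[ F_m(z)=\sum_{a\in m}\left(\frac1{1-e^{z/a}}-\frac a{1-e^z}\right). \]
The first claim follows from the expansion
\[ \frac1{1-e^z}=-\frac1z+\frac12-\sum_{k\geqslant1}\frac{B_{2k}}{(2k)!}z^{2k-1}. \]
For the second, put $w=e^{z/r}$ and $w'=e^{z'/r}$ in
\[ \frac{1-ww'}{(1-\zeta w)(1-\zeta^{-1}w')}=\frac1{1-\zeta w}-\frac1{1-\zeta/w'}. \]
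This gives $(1-ww')Q_m(z,z')=F_m(z)-F_m(-z')$, and $A_m$ is odd.
\end{proof}

\subsection{Proof of the comparison}

\begin{proof}[Proof of Theorem~\ref{thm: comparison}]
The conormal line of $j$ is spanned by $s=xy$, so its first Chern class is $(\psi+\psi')/r$ with $r=\lcm(m_e)$. By Lemma~\ref{lem: series} we have the identity of power series
\[ Q_m(z,z')\cdot\frac{e^{(z+z')/r}-1}{(z+z')/r}=-r\,\frac{A_m(z)+A_m(z')}{z+z'}. \]
Apply $\ch$ to \eqref{eqn: delta}. Using (K4) and Proposition~\ref{prop: local} we obtain
\[ \ch(\delta)=\sum_{i=1}^n\left(A_{m_i}(\psi_i)-\frac{d-l_i}2\right)-j_\star\left(\lcm(m_e)\,\frac{A_{m_e}(\psi)+A_{m_e}(\psi')}{\psi+\psi'}\right). \]
Substituting into \eqref{eqn: goal} gives the theorem.
\end{proof}

\begin{remark}\label{rmk: earlier}
Earlier approaches to formulae of this kind fall into two groups.

The first applies Grothendieck--Riemann--Roch to a family of nodal curves, directly or through Mumford's formula \cite{Mumford}. Besides \cite{LMN}, see \cite{FP} for hyperelliptic curves, \cite{vdGK} for the first Chern class, \cite{Chiodo} for roots of line bundles, and \cite{Tseng,Zhou} for bundles associated to representations. This route computes the full Chern characters for $C$ and $B$, whose kappa terms cancel in the difference. In our argument those terms never arise.

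The second uses the Lefschetz fixed point formula. K\"ock \cite{Kock} derives the Chevalley--Weil formula for a single curve in this way. Jarvis and Kimura \cite{JK}, whose work is the closest to ours, treat families of admissible $G$-covers. They prove a Lefschetz--Riemann--Roch theorem for quotient stacks, apply it to the fixed loci in $P$, and obtain a representation-valued formula for the Hodge bundle of $P$. We expect that pairing their formula with $V$ would also lead to Theorem~\ref{thm: comparison}. The simplification here comes from multiplying by $\theta$ at the outset. All group elements are then handled at once by $1=\rho\alpha+\iota_\star\beta$, and no fixed point theorem or reconstruction of a $G$-module from its traces is needed.

The combination of (K2) and (K3) in Proposition~\ref{prop: localise} is modelled on the localisation argument of Atiyah and Segal \cite{AS}. For the role of the regular representation in free actions, see Ellingsrud and L{\o}nsted \cite{EL}.
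\end{remark}

\section{Algorithm}\label{sec: algorithm}

\noindent We return to the stack $\M$ and integrate monomials in the $\ch_k(\Et)$. The method is the one used in \cite[Proposition~4 and Corollary~4]{JPPZ} to exponentiate Chiodo's formula.

\subsection{Products of boundary classes}
Let $j_k\colon\Delta_k\to\M$ parametrise covers with an ordered list of $k$ distinct nodes of $B$. Thus $\Delta_k$ is the complement of the diagonals in the $k$-fold fibre power of $\Delta$ over $\M$. For a class $\eta$ on $\Delta$, write $\eta_i$ for its pullback along the $i$th projection. Let $\nu=-(\psi+\psi')/\lcm(m_e)$ be the normal class of $j$.

\begin{lemma}\label{lem: exp}
For $\eta\in CH^\star(\Delta)$ we have
\[ \exp(j_\star\eta)=\sum_{k\geqslant0}\frac1{k!}\,j_{k\star}\prod_{i=1}^k\frac{e^{\nu_i\eta_i}-1}{\nu_i}. \]
\end{lemma}

\begin{proof}
The fibre product $\Delta_k\times_\M\Delta$ is the disjoint union of $\Delta_{k+1}$ and $k$ copies of $\Delta_k$. The excess intersection formula, as in \cite[Appendix~A]{GP}, gives
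\[ j_\star\eta\cdot j_{k\star}\beta=j_{k+1\star}(\eta_{k+1}\beta)+j_{k\star}\Big(\beta\sum_{i=1}^k\nu_i\eta_i\Big). \]
Let $R(q)$ be the right-hand side of the lemma with $\eta$ replaced by $q\eta$. Its factors $h_i=(e^{q\nu_i\eta_i}-1)/\nu_i$ satisfy $dh_i/dq=\eta_i+\nu_i\eta_ih_i$. Comparing with the last display gives $R'(q)=j_\star\eta\cdot R(q)$, and $R(0)=1$.
\end{proof}

\subsection{The graph sum}
Let $\Gamma$ be a stable graph of genus $g$ with $n$ legs, with gluing map
\[ \gl_\Gamma\colon\Mbar_\Gamma:=\prod_{v}\Mbar_{g_v,n_v}\to\Mbar_{g,n}. \]
Choose disjoint simple loops, one for each edge, which cut an $n$-punctured surface of genus $g$ according to $\Gamma$. Given partitions $\mathbf m=(m_e)_{e\in E(\Gamma)}$ of $d$, consider the homomorphisms from the fundamental group of this surface to $S_d$ which have global type $\Theta$ and send the loop of each $e$ to a permutation of cycle type $m_e$. Let $N^\Theta(\Gamma,\mathbf m)$ be their number divided by $d!$.

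Introduce variables $\tau_1,\tau_2,\ldots$, and let $A^\tau_m(z)$ be obtained from $A_m(z)$ by replacing each $z^k$ with $\tau_kz^k$.

\begin{theorem}\label{thm: graph sum}
On $\Mbar_{g,n}$ we have
\begin{align*}
t_\star\exp\Big(\sum_{k\geqslant1}\tau_k\ch_k(\Et)\Big)={}&\exp\Big((d-1)\sum_{k\geqslant1}\tau_k\ch_k(\EE)+\sum_{i=1}^nA^\tau_{m_i}(\psi_i)\Big)\\
&\cdot\sum_{\Gamma}\sum_{\mathbf m}\frac{N^\Theta(\Gamma,\mathbf m)}{|\Aut(\Gamma)|}\,\gl_{\Gamma\star}\prod_{e\in E(\Gamma)}\frac{1-\exp\big(A^\tau_{m_e}(\psi_e)+A^\tau_{m_e}(\psi'_e)\big)}{\psi_e+\psi'_e}.
\end{align*}
\end{theorem}

\begin{proof}
Dualising changes signs in odd degrees. So Theorem~\ref{thm: comparison} gives
\[ \sum_{k\geqslant1}\tau_k\ch_k(\Et)=(d-1)\sum_{k\geqslant1}\tau_k\,t^\star\ch_k(\EE)+\sum_{i=1}^nA^\tau_{m_i}(\psi_i)+j_\star\eta, \]
where $\eta=-\lcm(m_e)\big(A^\tau_{m_e}(\psi)+A^\tau_{m_e}(\psi')\big)/(\psi+\psi')$. The first two terms are pulled back along $t$, and give the first factor. For the third we use Lemma~\ref{lem: exp}. Note that $(e^{\nu\eta}-1)/\nu$ is $\lcm(m_e)$ times the edge factor in the statement.

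Let $\M_{\Gamma,\mathbf m}$ be the clopen part of $(\Mbar_\Gamma\times_{\Mbar_{g,n}}\M)_{\mathrm{red}}$ on which the profiles are $\mathbf m$. The stack $\Delta_k$ is a disjoint union of pieces indexed by the graphs $\Gamma$ with $k$ edges. The piece for $\Gamma$ is covered, with degree $|\Aut(\Gamma)|$, by $k!$ copies of $\bigsqcup_{\mathbf m}\M_{\Gamma,\mathbf m}$, one for each ordering of the edges. By the projection formula it remains to show that
\[ \deg\big(\M_{\Gamma,\mathbf m}\to\Mbar_\Gamma\big)\cdot\prod_{e}\lcm(m_e)=N^\Theta(\Gamma,\mathbf m). \]
Take a curve with dual graph $\Gamma$ and a nearby smoothing, and weight all covers by the inverse order of their automorphism groups. As $t$ is proper, every cover of the smoothing specialises to a cover of the nodal curve. By \eqref{eqn: local}, the limit has profiles $\mathbf m$ exactly when the vanishing cycles have monodromy of cycle types $\mathbf m$. There are $N^\Theta(\Gamma,\mathbf m)$ such covers. Since $t$ is locally $s\mapsto s^{\lcm(m_e)}$ at each node, each limit is attained $\prod_e\lcm(m_e)$ times.
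\end{proof}

\subsection{The algorithm}
Suppose the polarisation type of the Prym variety is constant over the interior of $\M$, so that the Prym class is defined. The Prym map extends from a modification of $\M$ to a toroidal compactification of the space of abelian varieties. By uniqueness of semiabelian extensions \cite[Proposition~I.2.7]{FC}, the Hodge bundle there and $\Et$ have the same pullback to the modification. So the pairings of the Prym class with monomials in lambda classes, which define its tautological projection, are integrals over $\M$ of polynomials in the $\ch_k(\Et)$.

\begin{algorithm}
To compute such an integral:
\begin{itemize}
\item \textbf{Count.} For each of the finitely many pairs $(\Gamma,\mathbf m)$, find $N^\Theta(\Gamma,\mathbf m)$ by enumerating tuples of permutations.
\item \textbf{Integrate.} Extract the required coefficient in the $\tau_k$ from Theorem~\ref{thm: graph sum}. This leaves integrals of psi and Hodge classes on moduli spaces of curves, which Faber's recursion \cite{Faber} evaluates.
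\end{itemize}
\end{algorithm}

\begin{example}
Take $d=3$, $g=2$, $n=0$ and monodromy group $S_3$. In $S_3$ the identity is a commutator in $18$ ways, each $3$-cycle in $9$ ways, and a transposition in none. The counts are as follows, where the subtracted terms remove non-surjective homomorphisms.
\[
\begin{array}{c|c|c|c}
\Gamma & m_e & N^\Theta(\Gamma,\mathbf m) & \text{coefficient of $z^3$ in $A_{m_e}$}\\ \hline
\text{no edges} & & (486-126)/6=60 & \\
\text{loop} & (3) & (162-54)/6=18 & -1/243\\
\text{loop} & (2,1) & (216-24)/6=32 & -1/384\\
\text{bridge} & (3) & 162/6=27 & -1/243
\end{array}
\]
We have $\int_{\Mbar_2}\ch_3(\EE)=-1/34560$. The class $\psi^2-\psi\psi'+\psi'^2$ has degree $1/24$ on $\Mbar_{1,2}$ and $-1/576$ on $\Mbar_{1,1}\times\Mbar_{1,1}$. The coefficient of $\tau_3$ in Theorem~\ref{thm: graph sum} therefore gives
\[ \int_\M\ch_3(\Et)=-\frac{2\cdot60}{34560}+\frac12\Big(\frac{18}{243}+\frac{32}{384}\Big)\frac1{24}-\frac12\cdot\frac{27}{243}\cdot\frac1{576}=-\frac1{3456}. \]
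This is the value found in \cite[Section~7.1]{LMN}, where it shows that the Prym map has degree $10$.
\end{example}

\begin{thebibliography}{JPPZ17}

\bibitem[ACV03]{ACV} D.~Abramovich, A.~Corti and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003).

\bibitem[AS68]{AS} M.~F.~Atiyah and G.~B.~Segal, \emph{The index of elliptic operators: II}, Ann. of Math. \textbf{87} (1968).

\bibitem[BR11]{BR} J.~Bertin and M.~Romagny, \emph{Champs de Hurwitz}, M\'em. Soc. Math. Fr. \textbf{125--126} (2011).

\bibitem[CG97]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[Chi08]{Chiodo} A.~Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. \textbf{144} (2008).

\bibitem[EG98]{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998).

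\bibitem[EL80]{EL} G.~Ellingsrud and K.~L{\o}nsted, \emph{An equivariant Lefschetz formula for finite reductive groups}, Math. Ann. \textbf{251} (1980).

\bibitem[Fab99]{Faber} C.~Faber, \emph{Algorithms for computing intersection numbers on moduli spaces of curves, with an application to the class of the locus of Jacobians}, in New trends in algebraic geometry, Cambridge Univ. Press, 1999.

\bibitem[FC90]{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[FP00]{FP} C.~Faber and R.~Pandharipande, \emph{Logarithmic series and Hodge integrals in the tautological ring}, Michigan Math. J. \textbf{48} (2000).

\bibitem[Ful98]{Fulton} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GK10]{vdGK} G.~van der Geer and A.~Kouvidakis, \emph{The Hodge bundle on Hurwitz spaces}, arXiv:1010.3335.

\bibitem[GP03]{GP} T.~Graber and R.~Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. \textbf{51} (2003).

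\bibitem[JK08]{JK} T.~J.~Jarvis and T.~Kimura, \emph{A representation-valued relative Riemann--Hurwitz theorem and the Hurwitz--Hodge bundle}, arXiv:0810.2488.

\bibitem[JPPZ17]{JPPZ} F.~Janda, R.~Pandharipande, A.~Pixton and D.~Zvonkine, \emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math. IH\'ES \textbf{125} (2017).

\bibitem[K\"oc01]{Kock} B.~K\"ock, \emph{Computing the equivariant Euler characteristic of Zariski and \'etale sheaves on curves}, arXiv:math/0104212.

\bibitem[LMN26]{LMN} Y.~Len, S.~Molcho and N.~Nabijou, \emph{Hodge integrals on admissible covers and tautological projections of Prym classes}, arXiv:2609.17703.

\bibitem[Mum83]{Mumford} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and geometry II, Birkh\"auser, 1983.

\bibitem[Tot99]{Totaro} B.~Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. \textbf{67} (1999).

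\bibitem[Tse10]{Tseng} H.-H.~Tseng, \emph{Orbifold quantum Riemann--Roch, Lefschetz and Serre}, Geom. Topol. \textbf{14} (2010).

\bibitem[Zho07]{Zhou} J.~Zhou, \emph{On computations of Hurwitz--Hodge integrals}, arXiv:0710.1679.

\end{thebibliography}

\end{document}
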